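\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\op}{\operatorname}
\newcommand{\fills}{\rightsquigarrow}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Symplectic embeddings of long six-dimensional ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stabilized embedding function of Cristofaro-Gardiner--Hind and McDuff--Siegel determines when $E(1,x)\times\C$ embeds into $B^4(c)\times\C$. We show that it also governs the problem for bounded six-dimensional ellipsoids. As $S$ and $T$ tend to infinity in any fixed ratio, this function and the volume are the only obstructions to embedding $E(1,x,S)$ into $E(c,c,T)$. In particular, the optimal embeddings beyond the Fibonacci staircase can be made asymptotically volume filling.
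\end{abstract}

\section{Introduction.}

McDuff \cite{mcduff} has determined when one four-dimensional ellipsoid embeds symplectically into another. In dimension six the same question is open, and most of the sharp results concern a limit in which one axis is infinite. This paper is about what that limit says for bounded ellipsoids.

We give $\C^N$ its standard symplectic form, write $\hookrightarrow$ for a symplectic embedding, and set
\[
E(a_1,\dots,a_N)=\Big\{\sum_j \frac{\pi|z_j|^2}{a_j}\le 1\Big\}.
\]
We put $B^4(c)=E(c,c)$ and $\kappa E(a_1,\dots,a_N)=E(\kappa a_1,\dots,\kappa a_N)$. McDuff and Schlenk \cite{ms} computed
\[
c_B(x)=\inf\{c \mid E(1,x)\hookrightarrow B^4(c)\},\qquad x\ge1.
\]
Below $\tau^4=(7+3\sqrt5)/2$ its graph is the Fibonacci staircase. Cristofaro-Gardiner and Hind \cite{cgh} proved that the staircase is unchanged when domain and target are multiplied by $\C$, and asked what happens above $\tau^4$. After the work of Hind--Kerman \cite{hk}, Hind \cite{hind}, Cristofaro-Gardiner--Hind--McDuff \cite{ghost} and others, this was answered by McDuff and Siegel \cite{msi}. The stabilized function is
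\[
f(x)=\begin{cases} c_B(x), & 1\le x\le\tau^4,\\[1mm] \dfrac{3x}{x+1}, & x\ge\tau^4.\end{cases}
\]
The lower bounds come from holomorphic curves in the complement of a compact ellipsoid with a large third axis, and we will use them in that form.

\begin{theorem}[\cite{cgh}, \S5; \cite{msi}, Theorem A]\label{known}
If $c<f(x)$ and $S$ is sufficiently large, then $E(1,x,S)$ does not embed into $B^4(c)\times\C$.
\end{theorem}

Stabilization removes the volume constraint, since the target has unlimited room. To restore it we let the third axis of the target grow at the same rate as that of the domain. For $\theta>0$ define
\[
F(x,\theta,S)=\inf\{c\mid E(1,x,S)\hookrightarrow c\,E(1,1,\theta S)\}.
\]
Volume gives $F\ge (x/\theta)^{1/3}$. Our main theorem says that in the limit nothing else interferes.

\begin{theorem}\label{main}
For all $x\ge1$ and $\theta>0$,
\[
\lim_{S\to\infty}F(x,\theta,S)=\max\big\{f(x),\,(x/\theta)^{1/3}\big\}.
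\]
\end{theorem}

For $x<\tau^4$ this follows quickly from four-dimensional results and the suspension construction of Buse and Hind \cite{bh1}. Suspensions of four-dimensional embeddings never decrease the product of the two smallest axes, so they cannot reach $c<\sqrt{x}$, and $f(x)<\sqrt x$ for $x>\tau^4$. In that range Theorem \ref{main} rests on the following construction.

\begin{theorem}\label{construction}
Let $x>2+\sqrt3$, $b_1>\frac{2x}{x+1}$, $b_2>\frac{3x}{x+1}$ and $\epsilon>0$. Then for all sufficiently large $S$,
\[
E(1,x,S)\hookrightarrow E\Big(b_1,\,b_2,\,(1+\epsilon)\frac{xS}{b_1b_2}\Big).
\]
\end{theorem}

Thus the first two axes of the target can be as small as in Hind's folding construction \cite{hind}, while the image occupies an arbitrarily large proportion of the volume. The result is also sharp for an interval of other targets.

\begin{corollary}\label{others}
For $1\le b\le 2$, $x\ge\tau^4$ and $\theta>0$,
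\[
\lim_{S\to\infty}\inf\{c\mid E(1,x,S)\hookrightarrow c\,E(1,b,\theta S)\}
=\max\Big\{\frac{2x}{x+1},\ \frac{3x}{b(x+1)},\ \Big(\frac{x}{b\theta}\Big)^{1/3}\Big\}.
\]
\end{corollary}

The closest earlier results treat one constraint at a time. Guth \cite{guth} showed that volume and nonsqueezing are the only obstructions up to a dimensional constant. Hind and Kerman \cite{hk} and Hind \cite{hind} made the first two axes of the target optimal, but not the third. Schlenk \cite{schlenk} and Buse and Hind \cite{bh2} obtained asymptotically full and full fillings of a \emph{fixed} target by ellipsoids that are sufficiently thin, whereas here the two short axes stay at their critical size. The ball packing problem in higher dimensions was solved recently in \cite{oa}; we do not use this.

We do not know whether $\epsilon$ can be removed from Theorem \ref{construction} for finite $S$. We also do not determine the limit in Corollary \ref{others} for $b>2$.

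\vspace{3mm}
{\bf Sketch of methods.}
\vspace{3mm}

Up to a small error, $E(2,3)$ contains a disc bundle with fibres of area $1$ over a punctured torus $\Sigma$ of area $6$, with a Lagrangian disc attached along a nonseparating circle $\gamma\subset\Sigma$. If $1/p+1/q=1$, then $E(p,q)$ is nearly contained in a disc bundle of the same kind over an annulus $\A$ of area $pq$, with a Lagrangian disc attached along its core. After adding the long axis and reducing by the circle action on the fibres, we are left with a four-dimensional problem. We must embed a family of shrinking annuli, parametrized by a large rectangle, into a family of shrinking tori, wasting almost no volume and keeping the core on $\gamma$.

The annuli are too large for the tori, so they must wrap around several times. A symplectic version of the covering $\widetilde\Sigma\to\Sigma$ lets us send successive sheets to different parts of the rectangle. We use a different number of sheets in different places, and we fill each annulus exactly with tori of various sizes. An elementary identity shows that this can be done so that every size of torus is used with the correct frequency.

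The use of a punctured torus is due to Guth \cite{guth}, building on an idea of Polterovich. The disc bundles are those of Biran \cite{biran} and Opshtein \cite{opshtein}, and our model for $E(p,q)$ is a form of Symington's nodal slide \cite{symington}. We also use Traynor's trick \cite{traynor}, and flow boxes of the Reeb flow as in, for example, \cite{edtmair}.

\vspace{3mm}
{\bf Outline of the paper.}
\vspace{3mm}

Section \ref{sec:cones} sets up two kinds of suspension and treats the range $x<\tau^4$. Section \ref{sec:models} builds the models for $E(2,3)$ and $E(p,q)$. Section \ref{sec:wrap} solves the reduced problem. The theorems are deduced in section \ref{sec:proof}.

\section{Cones and boxes.}\label{sec:cones}

\subsection{Surfaces}

We will use three standard consequences of Moser's theorem in dimension two.

\begin{itemize}
\item[(S1)] Let $K_0\supset\dots\supset K_n$ be compact connected subsets of the plane with connected complements. Let $V_0\supset\dots\supset V_n$ be open topological discs with $\op{area}K_i<\op{area}V_i$. Then some area preserving embedding of a neighborhood of $K_0$ takes every $K_i$ into $V_i$.

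\item[(S2)] Any two area preserving embeddings of a finite disjoint union of closed discs into a connected open subset of the plane differ by a compactly supported Hamiltonian isotopy.

\item[(S3)] Let $\gamma$ be a nonseparating circle in a connected open surface with an area form. Let $(s,\phi)\in\R\times\R/\Z$ be Darboux coordinates near $\gamma=\{s=0\}$. If $u+v$ is less than the total area, then $[-u,v]\times\R/\Z$ has an area preserving embedding which is the identity near $\gamma$. Any two are isotopic through such embeddings, relative to a neighborhood of $\gamma$.
\end{itemize}

For (S1), enlarge the $K_i$ to strictly nested smooth discs and match them with nested discs of the same areas in the $V_i$. For (S3), cut along $\gamma$ and use the uniqueness of collars.

\subsection{Cones}

Let $\lambda_0$ be the radial Liouville form on $\C^N$, and let $D(T)\subset\C$ be the open disc of area $T$. For $\zeta\in\C$ write $\rho=\pi|\zeta|^2$, so that $\lambda_0=\rho\,d(\arg\zeta)/2\pi$. The \emph{cone} over an exact symplectic manifold $(W,\lambda)$ is the exact symplectic manifold
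\[
C_T(W)=W\times D(T),\qquad \Lambda=(1-\rho/T)\lambda+\lambda_0 .
\]
An embedding $e:(W,\lambda)\to(W',\lambda')$ is \emph{exact} if $e^*\lambda'=\lambda+dg$ for a function $g$. In that case
\begin{equation}\label{functor}
(w,\zeta)\mapsto\big(e(w),\,e^{2\pi i g(w)/T}\zeta\big)
\end{equation}
pulls $\Lambda'$ back to $\Lambda+dg$, so it is an exact embedding $C_T(W)\to C_T(W')$. The map $(z,\zeta)\mapsto(\sqrt{1-\rho/T}\,z,\zeta)$ identifies $C_T(\op{int}E(a_1,a_2))$ with $\op{int}E(a_1,a_2,T)$.

For ellipsoids we write $E\fills E'$ if $\kappa E\hookrightarrow\op{int}E'$ for all $\kappa<1$. This relation is transitive. By \eqref{functor}, $E(a_1,a_2)\fills E(b_1,b_2)$ implies $E(a_1,a_2,T)\fills E(b_1,b_2,T)$. This is the suspension of \cite{bh1}.

\subsection{Boxes}

The \emph{box} over $(W,\lambda)$ is
\[
B_T(W)=W\times(0,1)\times(0,T),\qquad\text{with Liouville form } r(\lambda+dt),
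\]
where $(r,t)$ are the last two coordinates. It embeds symplectically into $C_T(W)$ by $\rho=T(1-r)$, $\arg\zeta=-2\pi t/T$.

Suppose that $W$ is a Liouville domain. For $0<r\le1$ let $\psi^r$ be the time $\log r$ Liouville flow, and put $W_r=\psi^r(W)$. Then $(w,r,t)\mapsto(\psi^r w,r,t)$ identifies $B_T(W)$ with
\begin{equation}\label{product}
\{(w,r,t)\mid w\in W_r\}\subset W\times(0,1)\times(0,T),\qquad\text{with the form }\lambda+r\,dt .
\end{equation}
We call this the \emph{product model}. The next lemma is Traynor's trick.

\begin{lemma}\label{traynor}
For every $\kappa<1$ there is an $\epsilon>0$ with the following property. For every Liouville domain $(W,\lambda)$ and every $T>0$ there is an exact embedding
\[
C_{\kappa T}(W,\kappa\lambda)\to B_T(W),\qquad (w,\zeta)\mapsto(\psi^{h(\zeta)}w,\,\chi(\zeta)),
\]
where $\chi$ embeds $D(\kappa T)$ into $[\epsilon,1-\epsilon]\times[\epsilon T,(1-\epsilon)T]$.
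\end{lemma}

\begin{proof}
For small $\epsilon$, (S1) applied to finitely many concentric discs gives an area preserving $\chi$ with $r\circ\chi\ge\kappa-\rho/T$. We do this for $T=1$ and rescale. Put $h=(\kappa-\rho/T)/(r\circ\chi)$. The pullback of $r(\lambda+dt)$ is $(\kappa-\rho/T)\lambda+\chi^*(r\,dt)$, and $\chi^*(r\,dt)-\lambda_0$ is exact.
\end{proof}

Cones and boxes commute. Direct substitution shows that
\begin{equation}\label{commute}
(w,\zeta,r,t)\mapsto(w,r',t,\zeta'),\qquad r'=\frac{r(1-\rho)}{1-r\rho},\qquad \zeta'=\sqrt r\,e^{2\pi it}\zeta
\end{equation}
is a diffeomorphism $B_T(C_1(W))\to C_1(B_T(W))$ preserving the Liouville forms. With $y=\pi|\zeta'|^2=r\rho$, the inverse satisfies
\begin{equation}\label{inverse}
\rho=\frac{y}{y+(1-y)r'} .
\end{equation}

\subsection{Enlarging the short axes}

The following lemma sharpens the estimates of \cite{bh2} when the short axes of domain and target are close.

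\begin{lemma}\label{enlarge}
Suppose that $a_1\le b_1$ and $a_2\le b_2$. Then for all sufficiently large $S$,
\[
E(a_1,a_2,S)\fills E\Big(b_1,b_2,\frac{a_1a_2S}{b_1b_2}\Big).
\]
\end{lemma}

\begin{proof}
We enlarge one axis at a time and suspend. After scaling, it suffices to show that $E(1/\sigma,\sigma d)\fills E(1,d)$ when $\sigma>1$ and $d\ge8(1-1/\sigma)^{-2}$.

Let $R_{a,b}(y)$ be the number of pairs of nonnegative integers $(i,j)$ with $ia+jb\le y$. McDuff's theorem \cite{mcduff} says that $\op{int}E(a,b)\hookrightarrow E(a',b')$ if and only if $R_{a,b}\ge R_{a',b'}$ everywhere. For $y<d$ we have $R_{1,d}(y)=\lfloor y\rfloor+1\le R_{1/\sigma,\sigma d}(y)$.

Now let $y=ud$ with $u\ge1$, and set $G(\sigma)=\sum_{j\ge0}\sigma\max(u-j\sigma,0)$. Counting by rows,
\[
R_{1/\sigma,\sigma d}(y)\ge d\,G(\sigma),\qquad R_{1,d}(y)\le d\,G(1)+2u .
\]
The function $G$ is continuous and piecewise smooth. With $k=\lfloor u/\sigma\rfloor$ and $\{\cdot\}$ the fractional part, $G'(\sigma)=(k+1)(u-k\sigma)\ge u\{u/\sigma\}$. The integral of $\{v\}$ over an interval of length $l$ is at least $l\min(l,1)/4$. Hence
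\[
G(\sigma)-G(1)\ge\int_{u/\sigma}^u\{v\}\,dv\ge\frac u4\Big(1-\frac1\sigma\Big)^2\ge\frac{2u}d . \qedhere
\]
\end{proof}

\begin{proposition}\label{stairs}
If $x<\tau^4$ and $c\ge c_B(x)$, then $E(1,x,S)\fills E(c,c,xS/c^2)$ for all sufficiently large $S$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1.2]{ms}, each $x<\tau^4$ lies on a linear or a constant piece of the staircase. The piece has an endpoint $a$ with $c_B(a)=\sqrt a$. On a linear piece $a\le x$ and $c_B(x)=x/\sqrt a$, and we set $(u,v)=(x/a,x)$. On a constant piece $a\ge x$ and $c_B(x)=\sqrt a$, and we set $(u,v)=(1,a)$.

In both cases $u\ge1$, $v\ge x$, $uv=c_B(x)^2$ and $E(u,v)\fills B^4(c_B(x))$. Apply Lemma \ref{enlarge}, then the suspension of this embedding, and then Lemma \ref{enlarge} again.
\end{proof}

\section{Four-dimensional models.}\label{sec:models}

A \emph{marked surface} is a two-dimensional Liouville domain $(\Sigma,\lambda)$ with a circle $\gamma=\{s=0\}$ near which $\lambda=s\,d\phi$. The Liouville flow then fixes $\gamma$ pointwise. For $\rho_1<1$ we call $\Sigma\times\overline{D(\rho_1)}\subset C_1(\Sigma)$ a \emph{truncated cone}. Our embeddings of truncated cones always extend to a slightly larger one.

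A \emph{spoke} is a short arc $I\subset\C$ which starts inside $D(\rho_1)$ and crosses its boundary once, transversally. Given an embedded truncated cone, a \emph{cap} is an embedded Lagrangian disc which coincides near the truncated cone with $\gamma\times I$ for some spoke $I$. Its boundary is $\gamma$ times the inner endpoint of $I$.

\subsection{The target}

\begin{proposition}\label{target}
For every $\nu>1$ there is a marked surface $\Sigma$ of genus one and area in $(6/\nu,6\nu)$, with $\gamma$ nonseparating, and an exact embedding $C_1(\Sigma)\to\op{int}\nu E(2,3)$. For every $\rho_1<1$ the truncated cone has a cap in $\op{int}\nu E(2,3)$.
\end{proposition}

\begin{proof}
{\em Step 1. A flow box.} The Reeb flow on $\partial E(2,3)$ is
\[
\mathcal R^t(z_1,z_2)=(e^{\pi it}z_1,e^{2\pi it/3}z_2).
\]
It multiplies $z_1^2+z_2^3$ by $e^{2\pi it}$. The set $\mathcal P\subset\partial E(2,3)$ on which $z_1^2+z_2^3>0$ is the fibre surface of the trefoil, a once punctured torus \cite{milnor}. Let $\lambda=\lambda_0|_{\mathcal P}$. For any open interval $J$ of length $1$, the flow maps $\mathcal P\times J$ diffeomorphically onto a set of full measure and pulls $\lambda_0$ back to $\lambda+dt$. As the contact volume is $6$, the area of $\mathcal P$ is $6$.

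The boundary of $\mathcal P$ is a Reeb orbit, so by Stokes' theorem $\lambda$ is positive along it. Removing a thin collar gives a Liouville domain $\Sigma$ with area as close to $6$ as we wish.

{\em Step 2. The circle $\gamma$.} The graph $\{z_1^2\ge0,\ z_2^3\ge0\}\cap\partial E(2,3)$ is a deformation retract of $\mathcal P$, see \cite[\S9]{milnor}. Its edges lie in Lagrangian planes, so $\lambda$ vanishes on them. Consider the cycle cut out by the product of the real $z_1$-axis and the broken line $\R_{\ge0}\cup e^{2\pi i/3}\R_{\ge0}$. It is homologically nontrivial in $\mathcal P$, hence nonseparating. Straightening the broken line is an isotopy from this cycle and its small Reeb pushoff to the Legendrian unknot $\R^2\cap\partial E(2,3)$ and its Reeb pushoff. So the cycle is an unknot with Reeb framing $-1$.

Round its two corners inside small discs, using arcs on which $\int\lambda=0$. This gives a smooth circle $\gamma$ on which $\lambda$ has an arbitrarily small primitive. Hence there is a $C^0$-small function $g$, supported near $\gamma$, with $\lambda+dg=s\,d\phi$ in Darboux coordinates near $\gamma$. Replace $\Sigma$ by its image under $w\mapsto\mathcal R^{g(w)}w$, which replaces $\lambda$ by $\lambda+dg$. Now $\Sigma$ is marked, and $\gamma$ is a Legendrian unknot with $\op{tb}=-1$.

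With $T_0=1-2\max|g|$, the map $(w,r,t)\mapsto\sqrt r\,\mathcal R^tw$ embeds $B_{T_0}(\Sigma)$ into $\op{int}E(2,3)$ and preserves the Liouville forms. Compose with Lemma \ref{traynor} and rescale by $1/(\kappa T_0)$. If $\kappa$ and $T_0$ are close to $1$, this gives the required embedding.

{\em Step 3. The cap.} We work before rescaling. The truncated cone lies over a closed disc in the $(r,t)$-plane. Choose a point $(r_0,t_0)$ of this disc at which $r$ is minimal, and take $r_1$ slightly larger than $r_0$. The embedding of Lemma \ref{traynor} fixes $\gamma$ in the first factor. So the Lagrangian $\gamma\times(0,r_1]\times\{t_0\}$ coincides near the truncated cone with $\gamma\times I$ for a spoke $I$.

This Lagrangian is part of the radial cone over the Legendrian knot $\mathcal R^{t_0}\gamma$. By Eliashberg and Fraser \cite{ef}, every Legendrian unknot with $\op{tb}=-1$ in the standard contact sphere is Legendrian isotopic to the standard one. Extend the isotopy to a contact isotopy, lift it to a homogeneous Hamiltonian isotopy of $\C^2\setminus\{0\}$, and cut off the Hamiltonian very near the origin. The image of $\R^2$ is a Lagrangian plane which agrees with the radial cone outside a ball disjoint from the truncated cone. This closes up the cap.
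\end{proof}

\subsection{The domain}

Fix $p\le q$ with $1/p+1/q=1$, so that $p\le2$ and $p+q=pq$. Let
\[
\A=[-p,q]\times\R/\Z,\qquad\lambda=s\,d\phi .
\]
This is a marked surface of area $pq$, and $\A_r=[-rp,rq]\times\R/\Z$.

\begin{proposition}\label{source}
Let $0<\kappa<\rho_0<\rho_1<1$ and let $I$ be a spoke. There is a symplectic embedding of $\A\times\overline{D(\rho_1)}$ into $\C^2$, and a cap $\mathcal D$ with spoke $I$, with the following property. If $\mathcal O$ is any open set containing $\mathcal D$ and $\gamma\times D(\rho_1)$, then
\[
\kappa E(p,q)\hookrightarrow(\A\times D(\rho_0))\cup\mathcal O .
\]
\end{proposition}

\begin{proof}
{\em Step 1. Reduction.} Consider the circle action on $\C^2$ with moment map $\mu=\pi|z_2|^2-\pi|z_1|^2$. The functions $\mu$ and $w=z_1z_2$ identify the quotient with $\R\times\C$. The reduced forms $\Omega_\mu$ on the $w$-plane are smooth except at $(\mu,w)=(0,0)$.

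For $\mu>0$ the reduced space is also the standard $z_1$-plane, and since $1/p+1/q=1$ the reduction of $\kappa E(p,q)$ is the round disc of area $\kappa-\mu/q$. For $\mu<0$ it is the disc of area $\kappa+\mu/p$ in the $z_2$-plane.

On the other hand, setting $\mu=(1-\rho)s$ identifies $C_1(\A)$ with a subset of $T^*S^1\times\C$. Its reduction at level $\mu$ is $\{\rho\le1-\mu/q\}$ for $\mu>0$ and $\{\rho\le1+\mu/p\}$ for $\mu<0$.

We use the following lifting principle. \emph{A smooth family of area preserving embeddings of reduced discs lifts to an equivariant symplectic embedding, provided that it is the identity near the fixed point if there is one.} To see this, first choose an equivariant lift which is the identity near the fixed point. There is no obstruction, because the base is contractible or, after removing the fixed point, retracts onto a small sphere around it. The lift preserves $\mu$. So the difference between the pulled back form and the original one is $d\mu\wedge\beta$, where $\beta$ is a one-form on the base which is closed on each level and zero near the fixed point. The levels are discs. Hence $\beta$ has a smooth levelwise primitive $G$ vanishing near the fixed point, and precomposing with rotation through $\pm G$ removes the difference.

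{\em Step 2. The cone and its cap.} Choose a smooth family of area preserving embeddings $k_\mu$ of a neighborhood of $\overline{D(\rho_1)}$ into $(\C\setminus\{0\},\Omega_\mu)$, for $-p\le\mu\le q$. Its lift embeds the truncated cone. Extend $k_0(I)$ outside $k_0(\overline{D(\rho_1)})$ to an embedded arc ending at $w=0$ and straight near that point. The preimage of this arc in $\{\mu=0\}$ is a smooth Lagrangian disc, which we take as $\mathcal D$.

{\em Step 3. The ellipsoid.} Choose $\rho_2\in(\rho_0,\rho_1)$ so that $D(\rho_2)$ contains the inner endpoint of $I$. The union of the arc and $k_0(\overline{D(\rho_2)})$ is compact and connected. It has a connected open neighborhood $V$ such that, for some $\mu_0>0$, the preimage of $[-\mu_0,\mu_0]\times V$ lies in $\mathcal O$ and $k_\mu(\overline{D(\rho_0)})\subset V$ for $|\mu|\le\mu_0$.

We now define area preserving embeddings $h_\mu$ of the reduced discs of $\kappa E(p,q)$, slightly enlarged. For $|\mu|\ge\mu_0/2$, let $h_\mu$ be $k_\mu$, with its domain regarded as a subset of the $z_1$-plane or the $z_2$-plane as in Step 1. The images lie in the reductions of $\A\times D(\rho_0)$.

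The set $V$ contains $0$ and has area greater than $\rho_0>\kappa$. So for $\mu$ very close to $0$, Moser's theorem gives a smooth family $h_\mu$ with values in $V$ which is the identity near $w=0$. On the two remaining intervals the forms $\Omega_\mu$ are smooth. There we join the two definitions through embeddings into $V$, using (S2) and Moser's theorem with parameters. The lift of $h_\mu$ is the required embedding.
\end{proof}

\section{Wrapping an annulus around a torus.}\label{sec:wrap}

Let $\A$ be as above, with area $L=pq$. Let $\Sigma$ be a marked surface of genus one with $\gamma$ nonseparating, and suppose that its area $A$ satisfies $2<A<L$. We identify neighborhoods of $\gamma$ in $\A$ and in $\Sigma$ using $(s,\phi)$. The goal of this section is the following.

\begin{proposition}\label{wrap}
Let $\ell>L/A$, and let $R$ be an open rectangle with closure in $(0,1)^2$. There are $\eta,r_*>0$ such that for all sufficiently large $S$ there is a symplectic embedding
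\[
\Phi:\ N=\{(s,\phi,r,t)\in B_S(\A)\mid (r,t/S)\in R\text{ or }|s|<\eta\}\longrightarrow B_{\ell S}(\Sigma)
\]
which is the inclusion where $|s|<\eta$, and which takes the points with $(r,t/S)\in R$ into $\{r\ge r_*\}$.
\end{proposition}

The ratio of the volumes of the two boxes is $L/(\ell A)$, so the bound on $\ell$ is optimal. It matters later that $\eta$ and $r_*$ do not depend on $S$.

We use the product model \eqref{product} and divide $t$ by $S$. The target becomes
\[
Y=\{(\sigma,v)\in\Sigma\times V\mid\sigma\in\Sigma_{r(v)}\},\qquad V=(0,1)\times(0,\ell),
\]
with the form $d\lambda+S\,dr\wedge dt$, and similarly for the domain. All areas in $V$ refer to $dr\wedge dt$. Every planar set and planar map below is chosen independently of $S$.

\subsection{Cells}

Choose a large integer $n$ and put $m=\lfloor(n+1)L/A\rfloor+1$. We may assume that
\[
m>n,\qquad \frac{m+1}{n}<\ell,\qquad p<\frac{An}{n+1}.
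\]
Write $\A^j=\A_{j/m}$ for $1\le j\le m$, and $\Sigma^i=\Sigma_{i/(n+1)}$ for $1\le i\le n$. Then
\begin{equation}\label{fit}
\op{area}\A^j<\op{area}\Sigma^{i_0}+\dots+\op{area}\Sigma^{i_{k-1}}\qquad\text{whenever } j\le i_0+\dots+i_{k-1}.
\end{equation}
A \emph{cell} consists of a positive \emph{weight} and a list $(i_0,\dots,i_{k-1})$ of \emph{parts} in $\{1,\dots,n\}$. The sum of the parts is the \emph{size} of the cell.

\begin{lemma}\label{cells}
There is a finite collection of cells, of sizes at most $m$, such that:
\begin{itemize}
\item for each $j\le m$, the cells of size $j$ have total weight $1/m$;
\item for each $i\le n$, the parts equal to $i$, each counted with the weight of its cell, have total weight $\frac{m+1}{n(n+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Begin with one cell $(j)$ of weight $1/m$ for each $j\le m$, temporarily allowing parts larger than $n$. Suppose that at some stage the parts lie in $\{1,\dots,a\}$ and each value has total weight $u$. Replace a part equal to $a$ by the two parts $i$ and $a-i$, dividing the weight of its cell equally among the choices $i=1,\dots,a-1$. Do this for all parts equal to $a$. The sizes are unchanged, and each value less than $a$ now has total weight $u+\frac{2u}{a-1}=u\,\frac{a+1}{a-1}$. Repeating for $a=m,\dots,n+1$ multiplies $1/m$ by $\frac{m(m+1)}{n(n+1)}$.
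\end{proof}

Let $K$ be the largest number of parts in a cell, and put $j_k=\min(m,kn)$. A cell with $k$ parts has size at most $j_k$. In particular $j_K=m$.

\subsection{Annuli in the cyclic cover}

Let $\widetilde\Sigma$ be the infinite cyclic cover obtained by cutting $\Sigma$ along $\gamma$, and denote the lifts of $\gamma$ by $\gamma_l$, $l\in\Z$. The $l$-th \emph{sheet} lies between $\gamma_l$ and $\gamma_{l+1}$, on the side $s>0$ of $\gamma_l$. Let $\mathsf t$ be the deck transformation which raises $l$ by one.

Call an area preserving embedding $e:\A^j\to\widetilde\Sigma$ \emph{$k$-admissible} if it is the identity from a neighborhood of $\gamma$ to a neighborhood of $\gamma_0$, lies over $\op{int}\Sigma^n$, and remains injective in $\widetilde\Sigma/\mathsf t^k$. We apply (S3) and \eqref{fit} in subsurfaces of $\widetilde\Sigma/\mathsf t^k$ and lift. This gives the following.

\begin{itemize}
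\item[(a)] For each cell $c=(i_0,\dots,i_{k-1})$ of size $j$ there is a $k$-admissible embedding $e_c$ of $\A^j$ whose portion in the sheets congruent to $l$ modulo $k$ lies over $\Sigma^{i_l}$.

\item[(b)] For each $k\le K$ there is a $k$-admissible embedding $e_k$ of $\A^{j_k}$ into the interior of the union of the sheets $-1,0,\dots,k-1$. Here we first place the half $s\le0$ in sheet $-1$, which is possible because $p<\op{area}\Sigma^n$. The embedding $e_k$ is also $(k+1)$-admissible.

\item[(c)] Any two $k$-admissible embeddings of $\A^j$ are isotopic through $k$-admissible embeddings, relative to a neighborhood of $\gamma$.
\end{itemize}

\subsection{The comb}

Let $\mathbb D$ be a closed disc with polar coordinates $(\xi,\vartheta)$, $\vartheta\in\R/\Z$, and area form $d\xi\wedge d\vartheta$. Choose disjoint closed intervals $J_K<\dots<J_1$ in the interior of the range of $\xi$. The interval between $J_{k+1}$ and $J_k$ is called the $k$-th \emph{gap}. Define a twist map
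\[
\chi(\xi,\vartheta)=(\xi,\vartheta+\alpha(\xi)),
\]
where $\alpha=1/k$ on $J_k$, $\alpha$ is strictly increasing on the gaps, and $\alpha=0$ near the centre and the boundary of $\mathbb D$. This is a Hamiltonian diffeomorphism.

Fix a small $\beta>0$. The \emph{spine} is the rectangle $\beta\le\vartheta\le2\beta$ lying over the smallest interval containing all the $J_k$. To each cell with $k$ parts and weight $u$ we assign a closed subinterval of $J_k$ of length slightly greater than $ku$, with different cells receiving disjoint intervals. The \emph{tooth} of the cell is the rectangle $2\beta\le\vartheta\le1/k-\beta$ over this interval. Its area is slightly greater than $u$. The \emph{root} of the tooth is the portion with $\vartheta\le3\beta$. Let $P$, the \emph{comb}, be the union of the spine and the teeth.

We take $\beta$ very small, and we let the intervals assigned to the cells fill almost all of the range of $\xi$. By Lemma \ref{cells} the area of $\mathbb D$ is then close to $(m+1)/(n+1)$, so it is less than $\ell$.

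To each $v\in P$ we now attach a \emph{level} $j(v)$ and an embedding $e_v:\A^{j(v)}\to\widetilde\Sigma$. Moving along the spine in the direction of increasing $\xi$, we start with level $j_K$ and the embedding $e_K$. Near the end of $J_{k+1}$, after all of its teeth, the level drops from $j_{k+1}$ to $j_k$. Over a short subsequent subinterval of $J_{k+1}$ we use (c) to deform $e_{k+1}|_{\A^{j_k}}$ to $e_k$. We then keep $e_k$ across the gap and into $J_k$.

On the tooth of a cell $c$ with $k$ parts, the level is the size $j$ of the cell. Across the root we use (c), with parameter $\vartheta$, to deform $e_k|_{\A^j}$ to $e_c$. On the rest of the tooth $e_v=e_c$. All these isotopies are taken to be stationary near their ends. Set
\[
Z=\bigcup_{v\in P}e_v(\A^{j(v)})\times\{v\}\subset\widetilde\Sigma\times\mathbb D .
\]
Note that $e_v$ is $k$-admissible over $J_k$, and equals $e_k$ over the $k$-th gap.

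\begin{lemma}\label{intoZ}
There is an area preserving embedding $\iota:\overline R\to P$ such that, for all large $S$, the set $\{(a,v)\mid v\in R,\ a\in\A_{r(v)}\}$ embeds symplectically into $Z$. On a neighborhood of $\{s=0\}$ which is independent of $S$, the embedding is $(a,v)\mapsto(a,\iota(v))$.
\end{lemma}

\begin{proof}
Let $P_j$ be the set of points of level at least $j$ in a comb obtained from $P$ by making the spine and the teeth very slightly narrower. The level does not increase along the spine or on entering a tooth, so the interior of $P_j$ is a disc. By Lemma \ref{cells} its area exceeds $(m-j+1)/m$. Hence (S1) gives an $\iota$ taking $\overline R\cap\{r\ge(j-1)/m\}$ into $\op{int}P_j$ for every $j$.

It remains to embed $\bigcup_j\A^j\times\op{int}P_j$ into $Z$. Where $e_v$ is locally constant we use $(a,v)\mapsto(e_v(a),v)$. Where $e_v=e_\xi$ is an isotopy with parameter $\xi$, the one-form $e_\xi^*(i_{\partial_\xi e_\xi}d\lambda)$ is closed and vanishes near $\gamma$. So it equals $dH_\xi$ for a function $H_\xi$ on the annulus which vanishes near $\gamma$. The map
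\[
(a,\xi,\vartheta)\mapsto\big(e_\xi(a),\ \xi,\ \vartheta-H_\xi(a)/S\big)
\]
is a symplectic embedding for the form $d\lambda+S\,d\xi\wedge d\vartheta$. On the roots we do the same with the roles of $\xi$ and $\vartheta$ exchanged. These formulas fit together smoothly. The correction is $O(1/S)$ and does not change the parameter of the isotopy, so for large $S$ the image lies in $Z$ and the map is injective.
\end{proof}

\begin{lemma}\label{disjoint}
The set $Z$ is disjoint from its images under $(\mathsf t^a,\chi^{-a})$ for all $a\neq0$.
\end{lemma}

\begin{proof}
Suppose that $(\sigma,v)$ and $(\mathsf t^a\sigma,\chi^{-a}v)$ both lie in $Z$, with $a>0$. Recall that $\chi$ preserves $\xi$.

Over $J_k$ the comb lies in $0<\vartheta<1/k$ and $\chi$ is rotation by $1/k$. So $k$ divides $a$ and $\chi^{-a}v=v$. This contradicts the $k$-admissibility of $e_v$.

Over the $k$-th gap, both $\sigma$ and $\mathsf t^a\sigma$ lie in the image of $e_k$, so $a\le k$ by (b). Both $v$ and $\chi^{-a}v$ lie in the spine, so $a\alpha$ is within $\beta$ of an integer. As $\frac1{k+1}\le\alpha\le\frac1k$ and $\beta$ is small, this forces $a=k$. Again this contradicts admissibility.
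\end{proof}

\subsection{Placing the comb in the target}

Let $Q$ be the union of the images under $\chi^l$ of the spine and the roots, where $0\le l<k$ over $J_k$ and $-1\le l<k$ over the $k$-th gap. For $1\le i\le n$, let $Q_i$ be the union of $Q$ and the sets $\chi^l(\text{tooth of }c)$, taken over all cells $c$ and all indices $l$ with $i_l\ge i$. By (a) and (b) we have the following.
\begin{equation}\label{budget}
\begin{array}{l}
\text{If $(\sigma,v)\in Z$ and $\sigma$ is in sheet $l$, then for some $i$}\\
\text{the point $\sigma$ lies over $\Sigma^i$ and $\chi^lv\in Q_i$.}
\end{array}
\end{equation}

The set $Q$ is a thickened tree. Indeed, over $J_k$ it consists of $k$ parallel strips with the roots attached. Over the $k$-th gap the strips numbered $0,\dots,k-1$ continue, while the strip numbered $-1$ continues strip $k$ and merges into strip $k-1$. Attaching teeth creates no loops. So each $Q_i$ is compact and connected, with connected complement.

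By Lemma \ref{cells}, the area of $Q_i$ is as close as we wish to
\[
(n+1-i)\,\frac{m+1}{n(n+1)},\qquad\text{which is less than}\qquad \ell\Big(1-\frac i{n+1}\Big).
\]
By (S1) we can therefore embed $\mathbb D$ into $V$ so that
\begin{equation}\label{levels}
Q_i\subset\{r>i/(n+1)\}\qquad\text{for all }i .
\end{equation}
From now on we regard $\mathbb D$ as a subset of $V$, and we extend $\chi$ by the identity.

For $1\le l<K$, let $P^l$ be the image under $\chi^l$ of the part of $P$ which lies over $J_K,\dots,J_{l+1}$ and the gaps between them. The sets $P,P^1,\dots,P^{K-1}$ are pairwise disjoint closed discs in $\mathbb D$. Since $\op{area}P>1$, the total area of the $P^l$ is less than $\ell-1$. By (S2) there is a compactly supported Hamiltonian diffeomorphism $\chi_*$ of $V$ with
\begin{equation}\label{standard}
\chi_*\circ\iota=\op{id}\ \text{ on }\overline R,\qquad\chi_*(P^l)\subset\{t>1\}\ \text{ for }1\le l<K .
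\end{equation}

\subsection{Proof of Proposition \ref{wrap}}

{\em Step 1. A symplectic covering.} Choose a path of compactly supported Hamiltonian diffeomorphisms of $V$ from $\chi^{-1}$ through $\chi_*$ to the identity. Choose $r_*>0$ so that $\mathbb D$ and the support of the path lie in $\{r>r_*\}$.

Next choose $\eta>0$ with three properties. The annulus $\{|s|\le2\eta\}$ lies in $\Sigma_{r_*}$. It lies in $\A^1$, all the $e_v$ are the identity on it, and all the functions $H$ in Lemma \ref{intoZ} vanish on it. Finally, each $e_k$ avoids the lifts of this annulus around $\gamma_{-1}$ and $\gamma_k$.

Parametrize the path as $\chi_s$, $|s|\le2\eta$. We arrange that $\chi_s=\chi^{-1}$ near $s=-2\eta$, that $\chi_s=\chi_*$ for $|s|\le\eta$, and that $\chi_s=\op{id}$ near $s=2\eta$. Let $G_s$ be the compactly supported Hamiltonian, with the convention that the velocity field $X_s$ satisfies $i_{X_s}(dr\wedge dt)=dG_s$. Then
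\[
\Xi(s,\phi,v)=\big(s,\ \phi-S\,G_s(\chi_sv),\ \chi_sv\big)
\]
is a diffeomorphism of $\{|s|\le2\eta\}\times V$ preserving $ds\wedge d\phi+S\,dr\wedge dt$.

Define $\Pi:\widetilde\Sigma\times V\to\Sigma\times V$ as follows, writing $\bar\sigma$ for the projection of $\sigma$ to $\Sigma$:
\[
\Pi(\sigma,v)=\begin{cases}\Xi(\bar\sigma,\chi^lv)&\text{if $\sigma$ is in the annulus $|s|\le2\eta$ around $\gamma_l$,}\\(\bar\sigma,\chi^lv)&\text{if $\sigma$ is in the rest of sheet $l$.}\end{cases}
\]
This is a local symplectomorphism, and its fibres are the orbits of $(\mathsf t,\chi^{-1})$. By Lemma \ref{disjoint} it is injective on $Z$.

We claim that $\Pi(Z)\subset Y\cap\{r>r_*\}$. The second coordinate of a point of $\Pi(Z)$ has $r>r_*$ by the choice of $r_*$. Outside the annuli, the point lies in $Y$ by \eqref{budget} and \eqref{levels}. Inside them it lies in $Y$ because its first coordinate is in $\Sigma_{r_*}$.

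{\em Step 2. The embedding.} Over $R$, let $\Phi$ be the embedding of Lemma \ref{intoZ} followed by $\Pi$. By \eqref{standard} it is the inclusion where $|s|\le\eta$.

We claim that no other point is sent to $\{|s|<\eta,\ t<1\}$. Consider a point $(\sigma,v)\in Z$ with $\sigma$ in the annulus $|s|<\eta$ around $\gamma_l$. If $v$ is over $J_k$ and $k$ divides $l$, then admissibility shows that $l=0$ and that $\sigma$ comes from the annulus $|s|<\eta$ in $\A$. If $v$ is over the $k$-th gap, then $0\le l<k$, and $l=0$ has the same consequence. In all the remaining cases $\chi^lv$ lies in one of $P^1,\dots,P^{K-1}$. The image point then has $t>1$ by \eqref{standard}, which proves the claim.

Hence $\Phi$ remains injective when we extend it by the inclusion to the set $\{|s|<\eta r\}$ over all of $(0,1)^2$. In the original coordinates on the box, this set is $\{|s|<\eta\}$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

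We first put together the results of the last two sections.

\begin{proposition}\label{key}
Let $1/p+1/q=1$, $pq>6$, $\kappa<1$, $\nu>1$ and $\ell>pq/6$. Then for all sufficiently large $S$,
\[
\op{int}E(\kappa^2p,\kappa^2q,\kappa S)\hookrightarrow E(2\nu,3\nu,\ell S).
\]
\end{proposition}

\begin{proof}
{\em Step 1. The constants.} We may assume that $p\le q$. Decreasing $\nu$ if necessary, we may also assume that the surface $\Sigma$ of Proposition \ref{target} has area $A$ with $2<A<pq$ and $\ell>pq/A$. Take $\epsilon$ from Lemma \ref{traynor}, fix $\rho_0\in(\kappa,1)$, and let $R$ be an open rectangle with closure in $(0,1)^2$ which contains
\[
[\epsilon(1-\rho_0),1-\epsilon]\times[\epsilon/2,1-\epsilon/2].
\]
Let $\eta$ and $r_*$ be given by Proposition \ref{wrap}, and choose $\rho_1<1$ with
\begin{equation}\label{rho1}
\rho_1>\frac{\rho_0}{\rho_0+(1-\rho_0)r_*}>\rho_0 .
\end{equation}

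{\em Step 2. Matching the caps.} Proposition \ref{target} gives a cap for $\Sigma\times\overline{D(\rho_1)}$ in $\op{int}\nu E(2,3)$, with some spoke $I$. Proposition \ref{source} gives a cap for $\A\times\overline{D(\rho_1)}$ in $\C^2$ with the same spoke. The two cones are identified near $\gamma\times I$. By the relative Weinstein neighborhood theorem, this identification extends to a symplectomorphism between neighborhoods of the two caps.

Call the common neighborhood $U$. We shrink it so that on both sides it meets the truncated cone only within the region already identified, and only where $|s|<\eta$. Put
\[
\mathcal O=U\cup(\{|s|<\eta\}\times D(\rho_1)),
\]
\[
W_\A=(\A\times D(\rho_1))\cup\mathcal O,\qquad W_\Sigma=(\Sigma\times D(\rho_1))\cup\mathcal O .
\]
The embedding in Proposition \ref{target} is exact. So the form $\Lambda$ on the truncated cone extends to a primitive on $W_\Sigma$ for which the inclusion $W_\Sigma\subset\op{int}\nu E(2,3)$ is exact. Transporting it through $\mathcal O$ extends $\Lambda$ over $W_\A$ as well. By \eqref{functor},
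\begin{equation}\label{last}
B_{\ell S}(W_\Sigma)\hookrightarrow C_{\ell S}(W_\Sigma)\hookrightarrow E(2\nu,3\nu,\ell S).
\end{equation}

{\em Step 3. Embedding the ellipsoid in a box.} Proposition \ref{source} gives an embedding $e$ of $\kappa E(p,q)$ into $(\A\times D(\rho_0))\cup\mathcal O$. Write $e^*\Lambda=\lambda_0+dg$. Nothing so far depends on $S$.

Lemma \ref{traynor} embeds $\op{int}E(\kappa^2p,\kappa^2q,\kappa S)$ into $B_S(\kappa E(p,q))$, with $r$ and $t/S$ in $[\epsilon,1-\epsilon]$. Compose with the map $(w,r,t)\mapsto(e(w),r,t-g(w))$, which preserves the Liouville forms. Once $S>2\max|g|/\epsilon$, the image lies in $B_S(W_\A)$ and has $t/S\in[\epsilon/2,1-\epsilon/2]$.

By \eqref{commute}, a point of the image with $\rho<\rho_0$ has $\epsilon(1-\rho_0)\le r'\le1-\epsilon$. So the image is contained in $N_1\cup N_2$, where
\[
N_1=\{\text{points of }B_S(\A\times D(\rho_0))\text{ with }(r',t/S)\in R\},\qquad N_2=B_S(\mathcal O).
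\]

{\em Step 4. From one box to the other.} Let $\Phi:N\to B_{\ell S}(\Sigma)$ be as in Proposition \ref{wrap}. The set $N$ deformation retracts into $\{|s|<\eta\}$, where $\Phi$ is the inclusion. So $\Phi$ is exact, with a primitive that vanishes there. By \eqref{functor} and \eqref{commute} it induces a symplectic embedding
\[
\widehat\Phi:\ C_1(N)\longrightarrow C_1(B_{\ell S}(\Sigma))=B_{\ell S}(C_1(\Sigma)),
\]
whose domain we regard as a subset of $B_S(C_1(\A))$. It is the inclusion where $|s|<\eta$.

On $N_1$ we have $y=r\rho<\rho_0$. The map $\widehat\Phi$ preserves $y$ and sends $N_1$ to points with $r'\ge r_*$. By \eqref{inverse} and \eqref{rho1}, it follows that $\widehat\Phi(N_1)\subset B_{\ell S}(\Sigma\times D(\rho_1))$.

Define a map $N_1\cup N_2\to B_{\ell S}(W_\Sigma)$ to be $\widehat\Phi$ on $N_1$ and the inclusion on $N_2$. The two definitions agree on the overlap, where $|s|<\eta$. On the points lying over $\A\times D(\rho_1)$ the map equals $\widehat\Phi$, so it is injective there and takes values over $\Sigma\times D(\rho_1)$. The remaining points lie over the part of $U$ outside the cone, and are sent injectively to points over that same part of $U$. So the map is a symplectic embedding. Composing with Step 3 and \eqref{last} completes the proof.
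\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
Put $\delta=x/(x+1)$, $p=1/\delta$ and $q=x/\delta$. Then $1/p+1/q=1$, and $pq=(x+1)^2/x>6$ because $x>2+\sqrt3$. Rescale Proposition \ref{key} by $\delta/\kappa^3$ and rename $S$. For all large $S$ we obtain
\[
E(1,x,S)\hookrightarrow E(2\delta',3\delta',\ell S/\kappa),\qquad\delta'=\nu\delta/\kappa^3 .
\]
As $\kappa,\nu\to1$ and $\ell\to pq/6$, we have $\delta'\to\delta$, and the ratio of the volumes tends to $\delta^2pq/x=1$. So we may assume that $2\delta'<b_1$, that $3\delta'<b_2$, and that the ratio of volumes is less than $1+\epsilon$. The theorem now follows from Lemma \ref{enlarge}, after an arbitrarily small rescaling which these strict inequalities absorb.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The target $c\,E(1,1,\theta S)$ lies in $B^4(c)\times\C$. So Theorem \ref{known} and the volume constraint show that $\liminf F$ is at least the stated maximum.

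Conversely, let $c$ exceed the maximum, and choose $\epsilon>0$ with $(1+\epsilon)x<c^3\theta$. For all large $S$ we have
\[
E(1,x,S)\hookrightarrow E\big(c,c,(1+\epsilon)xS/c^2\big)\subset c\,E(1,1,\theta S).
\]
For $x<\tau^4$ the embedding comes from Proposition \ref{stairs}, applied with a slightly smaller value of $c$. For $x\ge\tau^4$ it comes from Theorem \ref{construction} with $b_1=b_2=c$. Hence $\limsup F\le c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{others}]
The upper bound follows in the same way from Theorem \ref{construction}, with $b_1=c$ and $b_2=cb$.

For the lower bound, the third term is the volume constraint. The second comes from Theorem \ref{known} and the inclusion $cE(1,b)\subset B^4(cb)$. For the first, $cE(1,b)\subset cE(1,2)$ embeds into $D(c')\times D(c')$ for every $c'>c$, see \cite{fm}. It therefore embeds into a product of two spheres of area $c'$. For this target, the analogue of Theorem \ref{known} is \cite[Theorem E]{msi}. It says that if $x\ge3+2\sqrt2$ and $c'<2x/(x+1)$, then $E(1,x,S)$ does not embed into the product of the two spheres and $\C$ when $S$ is large. As $\tau^4>3+2\sqrt2$, this gives the first term.
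\end{proof}

\end{document}
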